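# Tunnel Spectra Bound the Density of a 2DEG near Its Pressure-Induced Metal–Insulator Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive lower bounds on the electron density in a near-surface δ-layer from the number of upper subbands seen in its tunnel spectrum. The bounds need no fit of the barrier height or of the DX occupation, and they extend to the full Coulomb interaction with disorder. We apply them to the published Al/δ$_{Si}$-GaAs spectrum at 2 GPa, which was tentatively ascribed to an emptied layer. If its weak features are the edges of two upper subbands, the density is at least $1.29\times10^{11}$ cm$^{-2}$ in the Hartree model and $8.5\times10^{10}$ cm$^{-2}$ with the exact interaction. With randomly placed Si ions added, it is at least $3.7\times10^{10}$ cm$^{-2}$. The charged impurity density is then at least $3.6\times10^{12}$ cm$^{-2}$, and depletion is excluded at this pressure.

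PACS: 62.50.+p; 71.30.+h; 73.21.-b; 73.40.Gk

Keywords: pressure; δ-doped layer; tunneling; sum rules

## I. Introduction

A two-dimensional electron gas (2DEG) can stop conducting because its electrons are removed, or because disorder and interaction localize them. Telling these cases apart requires the density, which is hard to obtain from transport once the layer conducts poorly. The difficulty is greater when the control parameter is pressure, since pressure alters both the Schottky barrier and the charge of the donors.

Dizhur *et al.* [1] fitted tunnel spectra of Al/δ$_{Si}$-GaAs with a Hartree model. They obtained a barrier of 0.86 eV rising by 3 meV/kbar, and a charged impurity density falling from $4.5\times10^{12}$ cm$^{-2}$ at 1 GPa to $3.8\times10^{12}$ cm$^{-2}$ at 1.5 GPa. At 2 GPa no fit succeeded. They suggested a transition with an emptied ground level, but noted that this leaves unexplained the traces of higher levels still seen at negative bias.

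Later measurements up to 3 GPa established an insulating transition near 2 GPa and interpreted it through the band structure and DX levels [2]. The barrier coefficient is uncertain: in epitaxial Al/AlGaAs junctions the barrier follows the band gap [3], which in GaAs would mean 10.8 meV/kbar.

On the theoretical side, there are mean-field treatments of the depletion of such a channel by bias [4] and of subband thresholds in accumulation layers [5]. The metal–insulator crossover in a δ-layer has been studied by Hartree–Fock calculations [6]. At low density, correlations near a metal gate can change the charge on the layer greatly [7], so a Hartree estimate alone is not conclusive. We know of no earlier bound on the density from the visible subbands that allows for correlations and disorder.

In this paper we obtain such a bound and use it to constrain the state at 2 GPa. The tools are known: the definition of levels as spectral centroids [8], the Galitskii–Migdal–Koltun sum rule [9], and the Lieb–Thirring inequality [10]. Sum rules were applied to 2DEG tunneling in the quantum Hall regime in [11]. The new results are the visibility rule (4), the density inequality (9), the depth estimate (7) that connects them, and their consequences. We report no new measurements or simulations.

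## II. Experimental input and model

In the structure of [1], $N_{Si}=5.2\times10^{12}$ cm$^{-2}$ Si atoms occupy a layer 3 nm wide, centered 20 nm below the metal. The buffer contains $N_A\approx5\times10^{15}$ cm$^{-3}$ acceptors. A fit for a similar structure gave $5.5\times10^{15}$ cm$^{-3}$ [12].

Energies are in meV and lengths in nm, so a sheet density of $10^{-3}$ means $10^{11}$ cm$^{-2}$. Energy is counted from the Fermi level of the metal. At bias $V$ the Fermi level of the layer is $\mu=eV$. We write $x_\pm=\max(\pm x,0)$.

We use a parabolic band with rounded constants for GaAs at 2 GPa, $m\approx0.076\,m_e$ and $\varepsilon\approx12$:

$$t=\frac{\hbar^2}{2m}=500,\qquad a=\frac{e^2}{\varepsilon}=120,\qquad \kappa=4\pi a\approx1508,\qquad D=\frac1{2\pi t}.$$

Here $D$ is the density of states of one subband. We set $T=0$, since $k_BT=0.36$ at 4.2 K. Impurity charges may depend on pressure but are frozen during a bias sweep.

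**Impurity potential.** The net donor charge $q(z)$ is any function on $18.5<z<21.5$ with $0\le q\le N_{Si}/3$. This allows an unknown, depth-dependent DX occupation. Let $N=\int q\,dz$, let $z_c$ be the centroid of $q$, and put $x=z-z_c$. Of the barrier we assume only $\Phi\ge860$, its ambient value.

The acceptors form a uniform charge down to the depletion depth $W$. We take their field to be $F=\kappa N_A(W-z_c)=5$, which corresponds to a band bending of 1.66 eV. Wave functions vanish at $z=0$ and $z=W$.

A sheet of charge at $z'$ produces a potential proportional to $\min(z,z')$. The laterally averaged potential of the *empty* well is therefore

$$U=-u+Gx_-+Fx_+-\tfrac12\kappa N_Ax^2+b(z)-I(z),\tag{1}$$

$$G=\kappa N-F,\qquad u=Gz_c-\tfrac12\kappa N_Az_c^2-\Phi .\tag{2}$$

Here $I=30/\max(z,1)$ is the image energy $a/4z$, cut off at 1 nm. The term $b$ has two parts.

- The width of the layer gives $\kappa\int q(z')[\min(z,z_c)-\min(z,z')]\,dz'$. This is nonnegative by concavity. Its integral is $\frac\kappa2\int(z-z_c)^2q\,dz\le\frac\kappa2\int(z-20)^2q\,dz\le29.41$.
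- We cut off each ion's potential $a/r$ at $r_0=0.5$, about a lattice constant. This adds a nonnegative term with integral at most $\frac{2\pi}3ar_0^2N_{Si}<3.27$.

Thus $b\ge0$, $b=0$ for $z>22$, and $\int b\,dz<32.7$. Let $e_0<e_1<\dots$ be the eigenvalues of $h_0=-t\,d^2/dz^2+U$.

**Hartree model.** The subband edges $E_i$ and functions $\psi_i$ are the eigenvalues and eigenfunctions of $h_0+w$, where

$$w(z)=\kappa\int\min(z,z')\rho(z')\,dz',\qquad \rho=D\sum_i(\mu-E_i)_+\psi_i^2,\qquad n=\int\rho\,dz .$$

Our Hartree results also hold if the image term and the core cutoff are omitted.

**Many-body model.** We take a laterally periodic area $S\to\infty$ and

$$H=\sum_ih_i+\sum_{i<k}v(\mathbf r_i,\mathbf r_k),\qquad h=-t\nabla^2+U+\tilde U .$$

The disorder $\tilde U$ has zero lateral mean at each depth. The interaction $v$ is the Coulomb repulsion screened by the metal, that is, $\kappa$ times the Dirichlet Green function of the half-space. It is nonnegative pointwise and positive as a kernel, and its lateral integral is $\kappa\min(z,z')$.

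Let $c$ annihilate an electron in a normalized spin-orbital $\varphi$. The first moment of its spectral function is $M(\varphi)=\langle\{[c,H],c^\dagger\}\rangle$. Following [8], we define the edges $E_i$ as the eigenvalues of the quadratic form $M$, restricted to one spin and zero lateral momentum.

**Reading of the spectrum.** A dip appears when a subband edge crosses the Fermi level of the metal [1, 12]. The only spectroscopic input to our lower bounds is:

> **(H$_j$)** At some bias, $E_j\le0$.

A dip from one upper subband gives (H$_1$), and dips from two give (H$_2$). Reference [1] reports traces of higher levels at 2 GPa in the plural, so we treat both cases. The bias at which a dip occurs is never used, so a series resistance that distorts the voltage axis does not affect the result.

## III. Analysis

### Which subbands can be seen

Let $\phi_k$ and $\nu_k\ge0$ be the natural orbitals and occupations of any many-electron state. Evaluating the anticommutator gives

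$$M(\varphi)=\langle\varphi|h+J-K|\varphi\rangle,\tag{3}$$

where $J$ and $K$ are the direct and exchange operators built from the exact one-particle density matrix. With spin sums understood,

$$\langle\varphi|J-K|\varphi\rangle=\tfrac12\sum_k\nu_k\iint v\,\bigl|\varphi(\mathbf r)\phi_k(\mathbf r')-\varphi(\mathbf r')\phi_k(\mathbf r)\bigr|^2\ge0 .$$

For zero lateral momentum $\tilde U$ drops out of (3). The min–max principle then gives $E_j\ge e_j$ in every state. The same holds in the Hartree model, because $w\ge0$. Hence

$$(\mathrm H_j)\ \Longrightarrow\ e_j\le0 .\tag{4}$$

In the Hartree model there is a converse: *if $e_j<0$ and $E_j>0$ at zero bias, then $E_j$ crosses zero at a negative bias.* To prove it we show that the solution depends continuously on $\mu$, using a standard convexity argument (compare [13]).

Put $Q(z)=\int_z^W\rho\,dz'$, so that $w'=\kappa Q$. Any input $w\ge0$ gives $n\le D\sum(\mu-e_i)_+$. The output potential is therefore nonnegative with uniformly bounded slope, and Schauder's theorem gives a self-consistent solution.

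The free-fermion grand potential is a minimum of functionals affine in $w-\mu$. It is therefore concave, and its gradient is $\rho$. For two solutions this gives $\int(\rho_1-\rho_2)(w_1-\mu_1-w_2+\mu_2)\,dz\le0$, or

$$\kappa\int(Q_1-Q_2)^2dz\le(\mu_1-\mu_2)(n_1-n_2).$$

So the solution is unique, and $w$ and $E_j$ are continuous in $\mu$. At $\mu=e_0$ the solution is $\rho=0$, and $E_j=e_j<0$. A crossing must occur in $e_0<\mu<0$, which proves the converse.

As pressure raises the empty well, the dips therefore disappear in order, starting with the highest subband. All upper dips are gone before the ground level empties.

### How deep the well must be

We now estimate the depth $u$ when $e_1\le0$ or $e_2\le0$, uniformly in $\Phi$ and $q$.

Bounding $30/z$ by its chord on $[1,z_c]$ gives $I\le(30/z_c)(1+x_-)$. Since $18.5\le z_c\le21.5$, Eq. (1) yields

$$U\ge-u-1.7+(G-1.8)x_-+f(x_+),\qquad f(x)=5x-0.00377x^2 .\tag{5}$$

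The function $f$ increases throughout the buffer. If $G\le1.8$, then (2) and (5) give $U\ge\Phi-1.7-1.8z_c>0$, which contradicts $e_1\le0$. Thus $G>1.8$, and (5) requires $u\ge-1.7$. By (2), $G\ge(\Phi+u)/z_c>39.9$.

Cut the well at $x=0$ with Neumann conditions, which can only lower the eigenvalues. A linear potential of slope $g$ on a Neumann half-line has the levels $(tg^2)^{1/3}$ times $1.01879,\ 3.24820,\ 4.82010,\dots$, the moduli of the zeros of $\mathrm{Ai}'$. Counted from $-u-1.7$, all levels of the left part are at least

$$\Lambda(G)=1.0187\,[500(G-1.8)^2]^{1/3}>91 .$$

On the right, split a wave function into $\psi\cos\alpha$ and $\psi\sin\alpha$, where $\alpha$ rises linearly from 0 at $x=25$ to $\pi/2$ at $x=60$. This splitting preserves the norm. The energy of $\psi$ equals the sum of the energies of the pieces minus $\int t\alpha'^2\psi^2$ (the IMS formula [14]). The error $t\alpha'^2$ is below 1.01 and vanishes outside $[25,60]$.

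We have $f\ge4.75x$ on $[0,25]$ and $f\ge4.75x+1.4$ on $[25,60]$. Also $f>122$ for $x\ge25$. After the error is subtracted, the first piece sees a potential of at least $4.75x$ and the second at least 120. By min–max, the three lowest levels of the right part are at least 22.8, 72.8 and 108. Merging the left and right levels gives

$$e_0\ge21.1-u,\qquad e_1\ge71.1-u,\qquad e_2\ge\min(\Lambda,108)-1.7-u .\tag{6}$$

If $e_1\le0$, then $u\ge71.1$ and $G>43.3$, so $N=(G+F)/\kappa>0.6N_{Si}$. The constraint on $q$ implies $|z_c-20|\le1.5(1-N/N_{Si})<0.6$. This improves the slope to $G\ge931.1/20.6>45.1$.

If also $e_2\le0$, then $\Lambda(45.1)>99.6$ gives $u\ge97.9$ and $G\ge46.5$. Using $\Lambda(46.5)>101.8$ in (6) once more gives $u>100$.

Next take a trial function $\chi$ whose square is a normalized Gaussian with mean $x=4.5$ and standard deviation 3. For it $\langle x_-\rangle<0.088$, and $\chi^2<0.109$ wherever $b\ne0$. Write $Gx_-+Fx_+=Fx+\kappa Nx_-$ and drop the two negative terms in (1). The kinetic energy and the three remaining terms give

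$$\langle\chi|h_0|\chi\rangle+u\le13.89+22.5+6.91+3.57<46.9 .$$

At the walls $\chi$ is below $10^{-6}$ of its maximum, and adjusting it to vanish there costs less than 0.01. Define $\Delta=u-47$ and $s=3.79\times10^4$. Since $\langle z\rangle_\chi<25.1$, we have shown that

$$\langle\chi|h_0|\chi\rangle\le-\Delta,\qquad \kappa\langle z\rangle_\chi\le s,\qquad
\Delta\ge\begin{cases}24&\text{under }(\mathrm H_1),\\ 53&\text{under }(\mathrm H_2).\end{cases}\tag{7}$$

### From depth to density

From now on $n$ is the density at zero bias. In the Hartree model $w\le\kappa nz$, so $E_0\le-\Delta+sn$. Together with $n\ge-DE_0$, this gives

$$n\ge\frac{\Delta}{s+1/D}.\tag{8}$$

In the many-body model the layer exchanges electrons with the metal by tunneling, even if it does not conduct laterally. We therefore take it to be in a ground state of $H$ over all electron numbers, with energy $\mathcal E$. Then

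$$M(\varphi)=\langle c(H-\mathcal E)c^\dagger\rangle-R(\varphi),\qquad R(\varphi)=\langle c^\dagger(H-\mathcal E)c\rangle .$$

Both expectation values are nonnegative, so $R\ge(-M)_+$.

Choose $\varphi=\chi(z)e^{i\mathbf k\cdot\mathbf r}/\sqrt S$ with either spin. The disorder again drops out of (3). The direct term is at most $\kappa n\langle z\rangle_\chi$, and $K\ge0$ because $v$ is a positive kernel. Hence

$$R(\varphi)\ge(\Delta-sn-tk^2)_+ .$$

The sum of the right side over $\mathbf k$ and spin is $\frac12SD(\Delta-sn)_+^2$.

Complete these orbitals to an orthonormal basis, which adds only nonnegative terms to $\sum R$. The full sum is given by the sum rule [9],

$$\sum R=\Bigl\langle\sum c^\dagger[H,c]\Bigr\rangle=-\Bigl\langle\sum_ih_i\Bigr\rangle-2\Bigl\langle\sum_{i<k}v\Bigr\rangle\equiv Sn\xi .$$

The quantity $\xi$ is the mean depth of the occupied spectral weight below the Fermi level. We obtain, for any disorder and any interaction strength,

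$$\boxed{\ \tfrac12D(\Delta-sn)_+^2\le n\xi\ }\tag{9}$$

For $\Delta>0$ this is equivalent to

$$n\ge\frac\Delta s\left(\sqrt{1+\eta}-\sqrt\eta\right)^2,\qquad \eta=\frac{\xi}{2Ds\Delta}.\tag{10}$$

For an ideal Fermi sea $\xi=n/2D$, and (9) reduces exactly to (8). Because $2Ds\approx24$, the bound depends only weakly on $\xi$.

Since $v\ge0$, we always have $Sn\xi\le-\langle\sum h_i\rangle$. Without disorder, (6) then gives $\xi\le-e_0<\Delta+26$. With this value of $\xi$ the right side of (10) increases with $\Delta$, so the lower limits in (7) may be inserted.

### Randomly placed ions

We can also eliminate $\xi$ when the Si ions form a Poisson process with independent charges $0$ or $\pm e$. For $S\to\infty$, lateral averages equal ensemble averages, which we denote by a bar.

The Lieb–Thirring inequality, with the constant proved in [10], states that

$$\mathrm{Tr}\,(-t\nabla^2+\mathcal V)_-\le\frac{1.456}{15\pi^2}\,t^{-3/2}\int\mathcal V_-^{5/2}\,d^3r .$$

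With two spin states the prefactor is below $1.76\times10^{-6}$.

For any $y>0$ set $\lambda=u+1.7+y$, so that $U+\lambda\ge y$ by (5). The Pauli principle gives

$$-\Bigl\langle\sum h_i\Bigr\rangle\le\lambda Sn+\mathrm{Tr}\,(h+\lambda)_- .$$

Also $(y+\tilde U)_-^{5/2}\le0.071\,\tilde U^4y^{-3/2}$, because $(\tau-1)^{5/2}\tau^{-4}$ is largest at $\tau=8/3$.

It remains to bound $\overline{\tilde U^4}=3k_2^2+k_4$. For a Poisson process, the cumulant $k_p$ is the integral of the ion density times the $p$th power of the single-ion potential.

Consider an ion at depth $z'$ together with its image. By Parseval's formula, the lateral integral of its squared potential is at most

$$2\pi a^2\int_0^\infty\bigl(e^{-k|z-z'|}-e^{-k(z+z')}\bigr)^2\frac{dk}k=2\pi a^2\ell,\qquad \ell=-\ln\Bigl(1-\frac{z_<^2}{z_>^2}\Bigr),$$

where $z_<$ and $z_>$ are the smaller and larger of $z$ and $z'$. Integration by parts gives

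$$\int_0^\infty\ell^2dz=z'\int_0^1(1+\tau^{-2})\ln^2(1-\tau^2)\,d\tau=8(1-\ln2)\,z' .$$

The Si atoms have mean depth 20, so the Cauchy–Schwarz inequality in $z'$ yields

$$3\int k_2^2\,dz\le3(2\pi a^2N_{Si})^2\cdot160(1-\ln2)<3.27\times10^9 .$$

The modulus of the single-ion potential is at most $a/\max(r,r_0)$. Therefore

$$\int k_4\,dz\le\frac{16\pi a^4N_{Si}}{3r_0}<0.37\times10^9 .$$

Substituting these estimates into (9), we find for every $y>0$

$$\tfrac12D(\Delta-sn)_+^2\le n(\Delta+49+y)+460\,y^{-3/2}.\tag{11}$$

For $\Delta=53$, $y=300$ and $n=3.7\times10^{-4}$, the left side exceeds 0.241 and the right side is below 0.238. For $\Delta=24$, $y=800$ and $n=6\times10^{-5}$, the left side exceeds 0.075 and the right side is below 0.073.

In both cases (11) is violated. The violation grows if $n$ is lowered. It also grows if $\Delta$ is raised, because $D(\Delta-sn)>n$. These two values of $n$ are therefore lower bounds.

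### The state at 2 GPa

Table I collects the results.

**Table I.** Lower bounds on the zero-bias electron density, in $10^{10}$ cm$^{-2}$.

| Model | Eq. | One upper subband seen | Two seen |
|---|---|---|---|
| Hartree | (8) | 5.8 | 12.9 |
| Exact interaction, no disorder | (10) | 3.5 | 8.5 |
| Exact interaction, any disorder with $\xi\le100$ meV | (10) | 2.8 | 8.0 |
| Exact interaction, Poisson-distributed ions | (11) | 0.6 | 3.7 |

The same input limits electron capture by DX centers. Under (H$_2$), Eq. (2) with $u>100$ and $z_c<20.6$ gives, in all four models,

$$N\ge\frac1\kappa\left(F+\frac{\Phi+100}{20.6}\right).\tag{12}$$

The coefficient of [1] gives $\Phi=920$ and hence $N\ge3.6\times10^{12}$ cm$^{-2}$. A barrier that follows the gap gives $\Phi=1076$ and $N\ge4.1\times10^{12}$ cm$^{-2}$. A linear continuation of the drop reported between 1 and 1.5 GPa would reach $3.1\times10^{12}$ cm$^{-2}$, and is excluded in either case.

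In the Hartree model the density can be bounded from above as well. Let brackets now denote the average per electron. All occupied edges are negative, so

$$\langle h_0\rangle+\kappa n\int(Q/n)^2dz<0 .$$

The inequality remains true if the prefactor $n$ is replaced by $n_*=\min(n,0.009)$. Applying $(Q/n)^2\ge2Q/n-1$ on $[0,z_c]$ shows that the integral is at least $z_c-2\langle x_-\rangle$. Thus

$$\langle h_0-2\kappa n_*x_-\rangle+\kappa n_*z_c<0 .$$

The subtraction leaves the left slope in (5) above 4.75, so the first term is still at least $21.1-u$. With (2) we get

$$n_*<N-\frac F\kappa-\frac{\Phi+21.1}{20.6\,\kappa}.$$

Suppose that $\Phi\ge920$ and that $N$ does not exceed the value $3.8\times10^{12}$ cm$^{-2}$ fitted at 1.5 GPa. Then (H$_2$) confines the Hartree solution at 2 GPa to

$$1.29\times10^{11}\le n<4.4\times10^{11}\ \text{cm}^{-2},\qquad 3.6\times10^{12}\le N\le3.8\times10^{12}\ \text{cm}^{-2}.\tag{13}$$

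These conditions can be met. For example, $\Phi=920$, $N=0.038$ and $z_c=20.4$ give $u>145$. A hard wall at $z=22$ only raises the levels, and the third zero of Ai then gives $e_2\le-u+1.6F+5.521(tF^2)^{1/3}<-8$.

Under (H$_1$) or (H$_2$), then, the layer of [1] was not empty at 2 GPa. If it was already insulating, it was an insulator holding at least the density in Table I. This gives a test for measurements like those of [2]: an upper-subband dip that survives the loss of lateral conduction rules out depletion as the cause.

The inequalities are proved for the models of Sec. II, and their application to the sample has three limitations.

1. It rests on the assignment of the weak features in [1] to upper subbands. If an asymmetric line puts a dip an energy $d$ below its centroid, (4) becomes $e_j\le d$. Provided $\Phi-d\ge860$, the same argument holds with the limits in (7) reduced by $d$.
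2. The material constants are nominal, and nonparabolicity and phonons are neglected. The limits in (7) scale only about as $N_A^{1/3}$, but (12) and the upper limit on $n$ are directly sensitive to $\varepsilon$ and to the depth of the layer.
3. In a macroscopically nonuniform junction, the bounds refer to the regions that produce the dips.

We have not determined the pressure coefficient of the barrier or the mechanism that localizes the electrons. The lower bounds on the density require neither.

## References

1. E. M. Dizhur, A. N. Voronovsky, I. N. Kotel'nikov, S. E. Dizhur, and M. N. Feiginov, arXiv:cond-mat/0209407 (2002).
2. E. M. Dizhur, A. N. Voronovskii, A. V. Fedorov, I. N. Kotel'nikov, and S. E. Dizhur, *Pis'ma Zh. Eksp. Teor. Fiz.* **80**, 489 (2004). We rely on the published abstract and do not reanalyze these data.
3. L. Dobaczewski, J. M. Langer, and M. Missous, *Acta Phys. Pol. A* **84**, 741 (1993).
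4. M. N. Feiginov, *Appl. Phys. Lett.* **81**, 930 (2002).
5. A. Ya. Shul'man and D. V. Posvyanskii, *Phys. Solid State* **66**, No. 6 (2024).
6. X. Zhang, M. S. Foster, and M. Müller, arXiv:2608.28739 (2026).
7. B. Skinner and B. I. Shklovskii, *Phys. Rev. B* **82**, 155111 (2010).
8. M. Baranger, *Nucl. Phys. A* **149**, 225 (1970).
9. V. M. Galitskii and A. B. Migdal, *Sov. Phys. JETP* **7**, 96 (1958); D. S. Koltun, *Phys. Rev. Lett.* **28**, 182 (1972).
10. R. L. Frank, D. Hundertmark, M. Jex, and P. T. Nam, *J. Eur. Math. Soc.* **23**, 2583 (2021), Theorem 1; arXiv:1808.09017.
11. R. Haussmann, H. Mori, and A. H. MacDonald, *Phys. Rev. Lett.* **76**, 979 (1996).
12. S. E. Dizhur, I. N. Kotel'nikov, V. A. Kokin, and F. V. Shtrom, arXiv:2008.11471.
13. F. Nier, *Commun. Partial Differ. Equ.* **18**, 1125 (1993).
14. H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, Berlin, 1987), Ch. 3.
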